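\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ReLU}{\operatorname{ReLU}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$\ell_p$-Norm Maximization over Zonotopes Is W[1]-Hard:\\ A Short Proof with $2$-Sparse Generators}
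\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Qi, and Wang proved that, for every fixed rational $p>1$, maximizing the $\ell_p$ norm over a zonotope is W[1]-hard in the dimension $d$, even for $5$-sparse generators, and that the Exponential Time Hypothesis (ETH) excludes time $\rho_p(d)L^{o(d)}$ on inputs of length $L$. We give a short proof of this theorem. The generators are given by one formula, and the analysis consists of completing a square and one Taylor expansion. The reduction is also more economical: its generators are $2$-sparse, and a binary CSP with $k$ variables needs dimension $k+1$ instead of $2k+1$. The lower bounds for approximation and for positive-output ReLU networks follow with the same sparsity.
\end{abstract}

\section{Introduction}

A matrix $A\in\Q^{d\times n}$ generates the zonotope $Z(A)\coloneqq A[0,1]^n$. We ask how hard it is to find a longest vector in $Z(A)$ when $d$ is small.

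\begin{problem}[$\ell_p$-norm maximization over zonotopes]
\label{prob:lvs}
Let $p\in(1,\infty)$ be a fixed rational number. The input consists of $A\in\Q^{d\times n}$ and $B\in\Q_{>0}$ and has bit length $L$. The parameter is $d$. Decide whether
\begin{align*}
\max_{z\in Z(A)}\norm{z}_p^p&\geq B.
\end{align*}
\end{problem}

The zonotope has $n^{O(d)}$ vertices, and they can be enumerated \cite{ffl05}. Whether the problem is fixed-parameter tractable was asked in \cite{she20,fgh+25}. The answer is now known to be negative.

\begin{theorem}[Cao, Qi, and Wang \cite{cqw26}]
\label{thm:known}
Problem~\ref{prob:lvs} is W[1]-hard for matrices with $5$-sparse columns, by a reduction that takes a binary CSP on $k$ variables to dimension $2k+1$. Under ETH, it cannot be solved in time $\rho_p(d)L^{o(d)}$ with $\rho_p$ computable.
\end{theorem}

Independent hardness proofs appear in \cite{dfg+26} for every rational $p>1$ and in \cite{dj26,pipe26} for $p=2$. All of these works encode choices by points on or near a planar unit circle; see \cite[Section~1.2]{dfg+26}. In \cite{cqw26} and in the main reduction of \cite{dfg+26}, each variable selects a vertex of a polygon. A second family of much shorter generators tests the constraints, and a stability argument shows that it does not disturb the selection.

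Our proof has no polygons and no stability argument. It treats all $p$ at once and gives a stronger statement.

\begin{theorem}[Two-sparse hardness, informal version of Theorems~\ref{thm:encoder} and~\ref{thm:hardness}]
\label{thm:informal}
Theorem~\ref{thm:known} holds with $2$-sparse columns and with dimension $k+1$.
\end{theorem}

The sparsity is best possible. With $1$-sparse columns, $Z(A)$ is a box, and a longest vector can be read off coordinate by coordinate.

The idea is to let the subset choose one integer $s_{ij}$ for each pair of coordinates $i<j$, namely how many copies of $e_j-e_i$ it contains. The resulting vector $z=\sum_{i<j}s_{ij}(e_j-e_i)$ satisfies
\begin{align*}
\norm{z}_2^2&\leq d\sum_{i<j}s_{ij}^2,
\end{align*}
with equality exactly when $s_{ij}=y_j-y_i$ for some vector $y$. We charge the price $ds_{ij}^2$ for the copies and give a discount when $s_{ij}$ encodes an accepted pair of values. Squared length minus price then tests both that the $s_{ij}$ are consistent and that they are accepted. Finally, near the all-ones vector, the linear term of $\norm{\cdot}_p^p$ can collect the price while its quadratic term measures the squared length.

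\section{Model and Preliminaries}

Throughout, $p>1$ is a fixed rational number, and implicit constants may depend on it. We write $[T]\coloneqq\set{1,\ldots,T}$, $F_p(z)\coloneqq\norm{z}_p^p$, and $\one$ for the all-ones vector. By convexity,
\begin{align*}
\OPT_p(A)&\coloneqq\max_{z\in Z(A)}F_p(z)=\max_{x\in\set{0,1}^n}F_p(Ax),
\end{align*}
so only sums of subsets of the columns matter.

A binary CSP has variables $1,\ldots,k$, a listed domain of size $N$, and constraints on pairs of distinct variables, each given by its list of accepted pairs. We use the following normal form. Give variable $i$ its own copy $V_i\coloneqq\set{(i-1)N+1,\ldots,iN}$ of the domain. For $1\leq i<j\leq k$, let $R_{ij}\subseteq V_i\times V_j$ consist of the pairs accepted by all constraints on $i$ and $j$. Add a dummy variable $0$ with $V_0\coloneqq\set{0}$ and $R_{0j}\coloneqq V_0\times V_j$. The CSP is satisfiable if and only if there are values $v_i\in V_i$ with $(v_i,v_j)\in R_{ij}$ for all $0\leq i<j\leq k$.

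In $k$-Multicolored Clique, one is given a graph with $k$ color classes of size $N$ and seeks a clique that meets every class. This is the binary CSP whose relations are the edge sets between the classes. Its hardness is the only external result in our proof of Theorem~\ref{thm:informal}.

\begin{theorem}[Hardness of Multicolored Clique \cite{pie03,chk+06}]
\label{thm:clique}
With parameter $k$, Multicolored Clique is W[1]-hard. If ETH holds, it cannot be solved in time $f(k)N^{o(k)}$ with $f$ computable.
\end{theorem}

\section{The Two-Sparse Reduction}
\label{sec:hardness}

We rewrite the CSP as a system of differences, express that system by a quadratic objective, and realize the objective by an $\ell_p$ norm. Fix a CSP in normal form and put
\begin{align*}
d&\coloneqq k+1,
&
K&\coloneqq\binom{d}{2},
&
m&\coloneqq kN.
\end{align*}
The coordinates of $\R^d$ are indexed by $0,\ldots,k$, and ``$i<j$'' ranges over all $K$ pairs of coordinates. Label each value $v\in\set{0,\ldots,m}$ by $g(v)\coloneqq(m+1)v^2+v$. Put $T\coloneqq g(m)$ and
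\begin{align*}
S_{ij}&\coloneqq\set{g(v)-g(u):(u,v)\in R_{ij}}\subseteq[T].
\end{align*}

\begin{lemma}[Difference labels]
\label{lem:labels}
The CSP is satisfiable if and only if some $y\in\R^d$ has $y_j-y_i\in S_{ij}$ for all $i<j$.
\end{lemma}
\begin{proof}
Given a solution $(v_i)$, take $y_i\coloneqq g(v_i)$.

Conversely, given $y$, subtract a multiple of $\one$ so that $y_0=0$. The conditions for the pairs $0<j$ then show that $y_j=g(v_j)$ for some $v_j\in V_j$. Put $v_0\coloneqq0$. For $0\leq u<v\leq m$, dividing $g(v)-g(u)$ by $m+1$ gives quotient $v^2-u^2$ and remainder $v-u$, and these determine $u$ and $v$. Hence $g(v_j)-g(v_i)\in S_{ij}$ forces $(v_i,v_j)\in R_{ij}$.
\end{proof}

Let $I$ be the set of \emph{items} $(i,j,t)$ with $i<j$ and $t\in[T]$. Define their \emph{prices} $c_{ijt}$ by
\begin{align*}
\varphi_{ij}(s)&\coloneqq
\begin{cases}
s^2-1&\text{if }s\in S_{ij},\\
s^2&\text{otherwise},
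\end{cases}
&
c_{ijt}&\coloneqq d\bigl(\varphi_{ij}(t)-\varphi_{ij}(t-1)\bigr).
\end{align*}
For $X\subseteq I$, put
\begin{align*}
z(X)&\coloneqq\sum_{(i,j,t)\in X}(e_j-e_i),
&
c(X)&\coloneqq\sum_{(i,j,t)\in X}c_{ijt},
&
Q(X)&\coloneqq\norm{z(X)}_2^2-c(X).
\end{align*}
Note that $Q(X)$ is an integer and that the coordinates of $z(X)$ sum to zero.

\begin{lemma}[Completing the square]
\label{lem:square}
All prices are nonnegative, and $\max_XQ(X)\geq dK$ if and only if the CSP is satisfiable.
\end{lemma}
\begin{proof}
We have $\varphi_{ij}(0)=0\leq\varphi_{ij}(1)$ and
$\varphi_{ij}(t+1)-2\varphi_{ij}(t)+\varphi_{ij}(t-1)\geq2-1-1=0$. Therefore
\begin{align*}
0&\leq c_{ij1}\leq c_{ij2}\leq\cdots\leq c_{ijT}.
\end{align*}
Fix counts $s_{ij}\in\set{0,\ldots,T}$, and consider the sets $X$ that contain exactly $s_{ij}$ items of each pair $i<j$. They all have the same vector $z=\sum_{i<j}s_{ij}(e_j-e_i)$. A cheapest one takes the first $s_{ij}$ items of each pair, and its price telescopes to $d\sum_{i<j}\varphi_{ij}(s_{ij})$.

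Let $y\coloneqq z/d$. Since $\sum_iy_i=0$,
\begin{align*}
\sum_{i<j}(y_j-y_i)^2&=d\norm{y}_2^2=\frac{\norm{z}_2^2}{d},
&
\sum_{i<j}s_{ij}(y_j-y_i)&=z^\top y=\frac{\norm{z}_2^2}{d}.
\end{align*}
It follows that $\sum_{i<j}\bigl(s_{ij}-(y_j-y_i)\bigr)^2=\sum_{i<j}s_{ij}^2-\norm{z}_2^2/d$. The largest value of $Q$ for these counts is thus
\begin{align}
\norm{z}_2^2-d\sum_{i<j}\varphi_{ij}(s_{ij})
&=d\cdot\#\set{i<j:s_{ij}\in S_{ij}}-d\sum_{i<j}\bigl(s_{ij}-(y_j-y_i)\bigr)^2.
\label{eq:square}
\end{align}
If this is at least $dK$, then $y_j-y_i=s_{ij}\in S_{ij}$ for all $i<j$, and the CSP is satisfiable by Lemma~\ref{lem:labels}.

Conversely, take $y'$ as in Lemma~\ref{lem:labels}, shifted so that $\sum_iy'_i=0$, and use the counts $s_{ij}\coloneqq y'_j-y'_i\in S_{ij}$. Then $z_j=\sum_i(y'_j-y'_i)=dy'_j$. Hence $y=y'$, and \eqref{eq:square} equals $dK$.
\end{proof}

We can now write down the generators. Put $\kappa\coloneqq(p-1)/2$. By Taylor's theorem, there is a constant $C$ such that
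\begin{align}
\abs{(1+\theta)^p-1-p\theta-p\kappa\theta^2}&\leq C\abs{\theta}^3
\qquad\text{for }\abs{\theta}\leq\tfrac12.
\label{eq:taylor}
\end{align}
Fix an integer $\gamma\geq\max\set{2,\kappa,4(C+2p\kappa^2)/(p\kappa)}$, which depends only on $p$, and set
\begin{align*}
W&\coloneqq2\abs{I}+c(I),
&
\delta&\coloneqq\frac{1}{\gamma W^3},
&
\tau&\coloneqq p\kappa\delta^2.
\end{align*}
The columns of $A$ are the unit vectors $e_0,\ldots,e_k$ together with the vectors
\begin{align}
a_{ijt}&\coloneqq\delta(e_j-e_i)-\kappa\delta^2c_{ijt}\,e_i,
\qquad(i,j,t)\in I.
\label{eq:generators}
\end{align}

\begin{lemma}[Second-order expansion]
\label{lem:expansion}
Let $X\subseteq I$ and $h\coloneqq\sum_{(i,j,t)\in X}a_{ijt}$. Then
\begin{align*}
\max_{b\in\set{0,1}^d}F_p(b+h)&=F_p(\one+h),
&
\abs{F_p(\one+h)-d-\tau Q(X)}&\leq\frac{\tau}{4}.
\end{align*}
\end{lemma}
\begin{proof}
Write $z\coloneqq z(X)$. Since $\kappa\delta\leq1$, we have $\norm{h}_1\leq2\delta\abs{X}+\kappa\delta^2c(X)\leq\delta W\leq1/2$. Thus $\abs{h_i}\leq1+h_i$ for every $i$, which gives the first claim.

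Summing \eqref{eq:taylor} over the coordinates of $h$ gives
\begin{align*}
\Bigl\lvert F_p(\one+h)-d-p\sum_ih_i-p\kappa\norm{h}_2^2\Bigr\rvert&\leq C\delta^3W^3.
\end{align*}
The linear term is exactly $p\sum_ih_i=-\tau c(X)$. For the quadratic term,
\begin{align*}
\abs{\norm{h}_2^2-\delta^2\norm{z}_2^2}
&\leq\norm{h-\delta z}_1\norm{h+\delta z}_1
\leq\kappa\delta^2W\cdot2\delta W.
\end{align*}
Hence $F_p(\one+h)$ differs from $d-\tau c(X)+\tau\norm{z}_2^2$ by at most
\begin{align*}
(C+2p\kappa^2)\delta^3W^3&\leq\frac{\tau}{4}\,\gamma\delta W^3=\frac{\tau}{4}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Two-sparse CSP encoder]
\label{thm:encoder}
From a binary CSP with $k$ variables and domain size $N$, one can compute in polynomial time a rational matrix $A$ with $d=k+1$ rows and $2$-sparse columns, and rationals $B,\tau>0$, such that
\begin{align*}
\OPT_p(A)&\geq B+\tau/4&&\text{if the CSP is satisfiable},\\
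\OPT_p(A)&\leq B-\tau/4&&\text{otherwise}.
\end{align*}
The number of columns and all numerators and denominators are at most $(kN)^{O(1)}$.
\end{theorem}
\begin{proof}
Take $A$ and $\tau$ as above and $B\coloneqq d+\tau(dK-1/2)$. Every subset sum of the columns has the form $b+h$ in Lemma~\ref{lem:expansion}, so $\OPT_p(A)$ is within $\tau/4$ of $d+\tau\max_XQ(X)$. By Lemma~\ref{lem:square}, the integer $\max_XQ(X)$ is at least $dK$ if the CSP is satisfiable and at most $dK-1$ otherwise. This proves both inequalities. The size bounds follow from $T=O(m^3)$, $n=d+KT$, and $W\leq2KT+dKT^2$.
\end{proof}

Applying the encoder to Multicolored Clique completes the proof of Theorem~\ref{thm:informal}.

\begin{theorem}[Two-sparse hardness]
\label{thm:hardness}
Let $p\in(1,\infty)$ be rational. Problem~\ref{prob:lvs}, restricted to matrices with $2$-sparse columns, is W[1]-hard in $d$. If ETH holds, this restriction cannot be solved in time $\rho_p(d)L^{o(d)}$ with $\rho_p$ computable.
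\end{theorem}
\begin{proof}
Theorem~\ref{thm:encoder} is a polynomial-time reduction from $k$-Multicolored Clique with $d=k+1$ and $L=(kN)^{O(1)}$. It turns a running time of $\rho_p(d)L^{o(d)}$ into $f(k)N^{o(k)}$ for a computable $f$. Both claims now follow from Theorem~\ref{thm:clique}.
\end{proof}

The two refinements in \cite{cqw26}, to small instances and to integer generators, carry over. The second now holds for every rational $p>1$.

\begin{corollary}[Small instances]
Under ETH, Problem~\ref{prob:lvs} cannot be solved in time $2^{o(d\log d)}\poly(L)$, even if the columns are $2$-sparse and $n,L=d^{O(1)}$.
\end{corollary}
\begin{proof}
Under ETH, Multicolored Clique with $N=k$ has no $2^{o(k\log k)}$-time algorithm \cite[Theorem~2.4]{lms18}. Apply Theorem~\ref{thm:encoder} to these instances.
\end{proof}

\begin{corollary}[Integer generators]
Theorem~\ref{thm:hardness} remains true when the entries of $A$ are integers written in unary.
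\end{corollary}
\begin{proof}
Write $p=a/b$ and let $\lambda\coloneqq2b/\delta^2$. The instance $(\lambda^bA,\lambda^aB)$ is equivalent to $(A,B)$. By \eqref{eq:generators}, its matrix has integer entries of magnitude $(kN)^{O(1)}$.
\end{proof}

\begin{remark}[Counting constraints]
The encoder of \cite{cqw26} also records how many constraints can be satisfied. The hardness theorem does not need this, but a change of discounts provides it. Suppose there are $M$ constraints, and let $\beta\coloneqq1/(d^2(M+1))$. Use the discount $\beta(M+1)$ on each $S_{0j}$. For $1\leq i<j$ and $(u,v)\in V_i\times V_j$, let the discount at $g(v)-g(u)$ be $\beta$ times the number of constraints on $i,j$ that accept $(u,v)$. All other discounts are zero.

The prices remain nonnegative and nondecreasing, and the first term on the right of \eqref{eq:square} becomes $d$ times the total discount, which is less than $1$. The subtracted term is the nonnegative integer $d\sum s_{ij}^2-\norm{z}_2^2$, so it vanishes at an optimum. Each discount on an $S_{0j}$ outweighs all $M$ constraints, so an optimum collects all $k$ of them. Hence $\max_XQ(X)=d\beta(k(M+1)+\sigma)$, where $\sigma$ is the largest number of simultaneously satisfiable constraints. Replacing $\delta$ by $\beta\delta$, also in the definition of $\tau$, makes the error in Lemma~\ref{lem:expansion} at most $\beta\tau/4$. Thus $\OPT_p(A)$ determines $\sigma$.
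\end{remark}

\section{The Precision Lower Bound}

The gap in Theorem~\ref{thm:encoder} is inverse-polynomial, so it also gives the approximation lower bound of \cite{cqw26}. We do not revisit the algorithms of that paper. A \emph{$(1-\varepsilon)$-approximation} is a vector $x\in\set{0,1}^n$ with $\norm{Ax}_p\geq(1-\varepsilon)\OPT_p(A)^{1/p}$.

\begin{theorem}[Precision lower bound]
\label{thm:precision}
For matrices with $2$-sparse columns, a $(1-\varepsilon)$-approximation cannot be computed in time $f_p(d)\poly(L,1/\varepsilon)$ unless $\mathrm{FPT}=\mathrm{W[1]}$. Under ETH, it cannot be computed in time $\rho_p(d)(L/\varepsilon)^{o(d)}$. Here $f_p$ and $\rho_p$ are arbitrary computable functions.
\end{theorem}
\begin{proof}
Encode a Multicolored Clique instance by Theorem~\ref{thm:encoder}. Put $Y\coloneqq B+\tau/4$ and $\varepsilon\coloneqq\tau/(4pY)$, so that $1/\varepsilon=(kN)^{O(1)}$. Let $x$ be a $(1-\varepsilon)$-approximation, and let $X$ be the set of items it uses. If there is a clique, then
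\begin{align*}
F_p(Ax)&\geq(1-\varepsilon)^pY\geq(1-p\varepsilon)Y=B.
\end{align*}
Lemma~\ref{lem:expansion} gives $Q(X)\geq dK-3/4$, and hence $Q(X)\geq dK$. If there is no clique, then $Q(X)<dK$ by Lemma~\ref{lem:square}. Computing the integer $Q(X)$ therefore decides the instance, and Theorem~\ref{thm:clique} gives both claims.
\end{proof}

\section{Positive-Output ReLU Consequence}

For a matrix $A$ with columns $a_1,\ldots,a_n$, the network $f_A(u)\coloneqq\sum_i\ReLU(a_i^\top u)$ is the support function of $Z(A)$. If $1/p+1/q=1$, its $\ell_q$-Lipschitz constant is therefore $\Lip_q(f_A)=\max_{z\in Z(A)}\norm{z}_p$; see \cite[Section~2]{fgh+25}.

\begin{corollary}[Hidden units with two inputs]
Let $p,q\in(1,\infty)$ be rational dual exponents. Deciding whether $\Lip_q(f_A)^p\geq B$ is W[1]-hard in the input dimension $d$, and under ETH it cannot be done in time $\rho_q(d)L^{o(d)}$ with $\rho_q$ computable. This holds even if every hidden unit reads at most two inputs.
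\end{corollary}
\begin{proof}
Since $\Lip_q(f_A)^p=\OPT_p(A)$, this restates Theorem~\ref{thm:hardness}.
\end{proof}

\section{Related Work}

\paragraph{Earlier hardness proofs.}
Knauer, K\"onig, and Werner \cite{kkw15} proved W[1]-hardness of norm maximization over polytopes given by halfspaces. For zonotopes, Cao, Qi, and Wang \cite{cqw26} approximate an arc of the $\ell_p$ circle by rational points and normalize a cap generator for each accepted pair by root bisection. They then use gradient and Hessian estimates to determine which generators an optimum selects.

Das et al.\ \cite{dfg+26} first treat $p=2$ in dimension $2k$. They combine polygons inscribed in the circle with an interpolation theorem for support functions, which rests on Farkas' lemma and linear programming. They also give a second, explicit reduction for $p=2$. A separate step passes to general $p$ and doubles the dimension. For $p=2$, Dewasurendra and Jayawardhana \cite{dj26} obtain dimension $11k+1$ and the weaker ETH bound $L^{o(d/\log d)}$, and the machine-generated proof \cite{pipe26} obtains dimension $2k+1$. Our account of these last two proofs, and of the second reduction of Das et al., relies on \cite[Sections~1.1--1.2]{dfg+26}.

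In our reduction, identity \eqref{eq:square} does the work of the selection gadget, the constraint gadget, and the stability argument. It describes the best subset for every choice of counts exactly, so the Taylor remainder is the only error to control.

\paragraph{Origins of the ingredients.}
The labels $g(v)$ form a Sidon set, by a standard variant of the construction of Erd\H{o}s and Tur\'an \cite{et41}. Froese, Grillo, Hertrich, and Stargalla \cite{fgh+26} used Sidon labels to encode edges with one coordinate per color in their hardness proof for zonotope containment. The networks in that reduction have output weights of both signs, which a single zonotope does not allow.

Representing a convex cost by unit items of increasing price is a textbook device for network flows \cite[Chapter~14]{amo93}. The square completed in Lemma~\ref{lem:square} is the least-squares fit of pairwise differences on a complete graph, familiar from statistical ranking \cite{jlyy11}. Concave quadratic objectives also drive recent W[1]-hardness proofs for integer quadratic programming \cite{her26,ah26}, where linear inequalities are available.

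Passing from $\ell_2$ to $\ell_p$ by a Taylor expansion is the method of \cite{dfg+26}, and \cite{cqw26} also expands $F_p$ around a point with nonzero coordinates. Here the vectors $e_j-e_i$ are orthogonal to $\one$, which leaves the linear term free to carry the prices. The expansion therefore costs no extra coordinates and no extra nonzero entries.

\end{document}
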